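\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{indentfirst}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tA}{\widetilde A}
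\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A universal Bramson law for Fisher--KPP propagation\\
across curved semipermeable interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the position and phase of Fisher--KPP fronts issued from
compactly supported data in habitats without symmetry. Curvature,
reflecting walls, unequal diffusivities and semipermeable interfaces are
allowed. Let $L$ be the diffusion operator, let $f'(0)=1$, and let
$A=-\log\,(1-L)^{-1}u_0$ be the Green distance from the initial
population. Besides local heat-kernel bounds, we assume that volume grows
at most like $\exp(Cr^\alpha)$ and that $A$ is $1$-Lipschitz up to an error
$Cr^\alpha$, for some $\alpha<1/2$. The front then lies at
$A=2t-\frac32\log t+O(1)$, in every dimension. Its leading edge has a
limiting amplitude, given by the resolvent of a critical derivative moment.
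This amplitude fixes the phase of the limiting wave wherever the habitat is
flat and the resolvent is locally a plane exponential. The position formula
can fail at $\alpha=1/2$.

The assumptions hold for every uniformly smooth barrier in $\R^N$, of any
shape and topology, whose resistance is bounded above and below and whose
area in balls of radius $r$ is $O(r^{N-\kappa})$ with $\kappa>2/3$. Up to a
bounded error, the delay caused by such a barrier is half the logarithm of
a ratio of two resolvents. Outside a set of density zero we identify it up
to $o(1)$, independently of the threshold. The proof uses time reversal to
show that the Green distance behaves at all scales like a one-dimensional
Brownian motion with drift.
\end{abstract}

\section{Introduction and main results}

A natural barrier to dispersal is seldom a hyperplane. It may bend, have
many components, and vary in permeability, and an invading population may
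have to cross it many times. We ask where a Fisher--KPP front is located in
such a habitat, and how late it arrives. We show that, in a large class of
geometries, one linear elliptic problem answers both questions up to a
bounded error. We then identify the bounded term.

The delay of an advantageous allele at a barrier was investigated by
Pi\'alek and Barton~\cite{PB}. Wang proved the existence of a
threshold-independent delay and computed its strong-resistance expansion,
first on the line~\cite{Wang1} and then for a planar interface in
$\R^N$~\cite{Wang2}. The latter paper is our starting point. Its proofs
reflect one half-space onto the other and compare with radial solutions.
Neither tool is available for a general interface, and curved interfaces
and unequal coefficients are left open there.

On the line, Bramson~\cite{Bramson} located the front at
\[
 m(t)=2t-\tfrac32\log t
\]
up to a convergent shift; see \cite{HNRR1,NRR} for PDE proofs. In $\R^N$,
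G\"artner~\cite{Gartner} found the coefficient $(N+2)/2$ in place of $3/2$,
and Roquejoffre, Rossi and Roussier-Michon~\cite{RRR} identified the
angular phase. Logarithmic corrections are also known for asymptotically
homogeneous media~\cite{Ducrot}, periodic media~\cite{HNRR2,Shabani},
hyperbolic space~\cite{GGQ} and $\mathbb Z^d$~\cite{Hu}. These settings
have an exact or asymptotic symmetry. In general domains, Berestycki, Hamel
and Nadirashvili~\cite{BHN} study propagation at the level of spreading
speeds.

We use no symmetry and no expansion of the heat kernel. Instead, we measure
distance by the logarithm of the resolvent, in the spirit of the Green
metric of Blach\`ere and Brofferio~\cite{BB}. In this coordinate the
one-dimensional function $m(t)$ gives the front position throughout our
class of habitats.

\subsection{The interface problem}

Let $\Sigma\subset\R^N$ be a hypersurface with unit normal $n$ and
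resistance $\beta:\Sigma\to(0,\infty)$. The barrier problem is
\begin{equation}\label{eq:barrier}
\begin{cases}
 u_t=\Delta u+f(u),&x\notin\Sigma,\\
 \partial_nu_-=\partial_nu_+=(u_+-u_-)/\beta,&x\in\Sigma,
\end{cases}
\end{equation}
where $n$ points toward the side carrying the trace $u_+$. Cutting $\R^N$
open along $\Sigma$ places \eqref{eq:barrier} in the following framework.

A \emph{habitat} is a smooth noncompact $N$-dimensional Riemannian manifold
$M$, possibly disconnected and possibly with boundary, together with a
measure $\mu$ of smooth positive density and the following exchange data. A
union $\Gamma$ of boundary components, possibly empty, carries a smooth
involution $\iota$ and a smooth positive $\iota$-invariant measure $\nu$.
We write $[v]=v\circ\iota-v$. The operator $L$ is the generator of the
closure of
\begin{equation}\label{eq:form}
 \mathcal E(v,v)=\int_M|\nabla v|^2\dd\mu+\frac12\int_\Gamma[v]^2\dd\nu,
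 \qquad v\in C_c^\infty(M).
\end{equation}
Boundary points belong to $M$, so $\partial M\setminus\Gamma$ is reflecting.
In \eqref{eq:barrier}, $\iota$ exchanges the two copies of $\Sigma$ and
$\nu$ is surface measure divided by $\beta$. Diffusivities are encoded in
the metric, which need not match across $\Gamma$.

Let $d(x,y)$ be the infimum of the lengths of paths from $x$ to $y$, where
passage from $\xi\in\Gamma$ to $\iota\xi$ has length zero. We assume that
$d$ is finite and that its closed balls $B(x,r)$ are compact. Put
$V(x)=\mu(B(x,1))$, and let $p_t$ be the kernel of $P_t=\e^{tL}$. We study
\begin{equation}\label{eq:model}
 u_t=Lu+f(u),\qquad u(0)=u_0\in C_c^\infty(M),\quad
 0\le u_0\le1,\quad u_0\not\equiv0,
\end{equation}
where
\begin{equation}\tag{K}\label{ass:K}
\begin{gathered}
 f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\\
 0<f(s)\le s\quad(0<s<1).
\end{gathered}
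\end{equation}
The minimal wave $U_*$ solves $U_*''+2U_*'+f(U_*)=0$, decreases from $1$ to
$0$, and is normalized by $U_*(z)\sim z\e^{-z}$ as $z\to+\infty$. Define
\[
 G=(1-L)^{-1}u_0,\qquad A=-\log G,\qquad z=z(t,x)=A(x)-m(t)\quad(t\ge1).
\]
We call $A$ the \emph{Green distance}. For $0<\upsilon<1$, the arrival time
at $x$ is $T_\upsilon(x)=\inf\{t>0:u(t,x)\ge\upsilon\}$.

Our geometric hypotheses involve constants $C_0\ge1$ and $\alpha>0$. For
all $x,y\in M$, with $d=d(x,y)$, they read
\begin{align}
 &\begin{aligned}
 V(x)p_t(x,y)&\le C_0t^{-N/2}\e^{-d^2/(C_0t)}&&(0<t\le1),\\
 V(x)p_t(x,y)&\ge C_0^{-1}&&(1\le t\le2,\ d\le2),
 \end{aligned}\tag{H1}\label{H1}\\
 &\mu(B(x,r))\le V(x)\,\e^{C_0r^\alpha}\qquad(r\ge1),\tag{H2}\label{H2}\\
 &|A(x)-A(y)|\le d+C_0(1+d)^\alpha.\tag{H3}\label{H3}
\end{align}
Condition \eqref{H1} concerns bounded times only. Condition \eqref{H3} is a
Harnack inequality for $G$ with the sharp exponential rate. None of the
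three conditions involves the nonlinear solution.

\subsection{Front position, amplitude, and profile}

In the next three theorems we assume \eqref{ass:K} and
\eqref{H1}--\eqref{H3}, with $0<\alpha<1/2$.

\begin{theorem}[Bramson's law in the Green distance]\label{thm:position}
There exist $C,t_0>1$ such that, for $t\ge t_0$,
\begin{equation}\label{eq:two-sided}
 u(t,x)\le CU_*(z)\quad\text{on }M,\qquad
 u(t,x)\ge C^{-1}U_*(z)\quad\text{where }z\le\sqrt t.
\end{equation}
Moreover, $u(t,x)\to1$ uniformly as $z\to-\infty$. Consequently, for every
$\upsilon\in(0,1)$,
\begin{equation}\label{eq:arrival}
 T_\upsilon(x)=\tfrac12A(x)+\tfrac34\log A(x)+O(1)\qquad(x\to\infty).
\end{equation}
\end{theorem}

To describe the bounded term, introduce the normalized derivative moment
\begin{equation}\label{eq:at}
 a_t=\frac{\e^{-2t}}{\sqrt\pi\,G}\,
 (1-L)^{-1}\bigl(z(t,\cdot)_+\,u(t,\cdot)\bigr).
\end{equation}

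\begin{theorem}[Leading-edge amplitude]\label{thm:amplitude}
There is a continuous function $a:M\to[C^{-1},C]$ such that, for every
$R>0$,
\begin{equation}\label{eq:edge}
 u(t,x)=\bigl(a(x)+o(1)\bigr)\,z\,\e^{-z-z^2/(4t)}
\end{equation}
uniformly as $z\to+\infty$ with $z\le R\sqrt t$. Its behavior at infinity
is determined by
\begin{equation}\label{eq:moment}
 \lim_{T\to\infty}\ \limsup_{x\to\infty}
 \Bigl|a(x)-\frac1T\int_T^{2T}a_t(x)\dd t\Bigr|=0 .
\end{equation}
\end{theorem}

Formula \eqref{eq:moment} is a coordinate-free counterpart of the
amplitude--moment identity of \cite{Wang2}, and an analytic relative of the
derivative martingale of Lalley and Sellke~\cite{LS}.

Call a sequence $x_n\to\infty$ \emph{planar} if $|\nabla A(x_n)|\to1$ and,
for some $R_n\to\infty$, the balls $B(x_n,R_n)$ avoid $\partial M$ and are
isometric to Euclidean balls on which $\mu$ has constant density.

\begin{theorem}[Wave convergence]\label{thm:wave}
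Along every planar sequence,
\[
 \sup_{t\ge1}\bigl|u(t,x_n)-U_*\bigl(A(x_n)-\log a(x_n)-m(t)\bigr)\bigr|
 \longrightarrow0 .
\]
In particular,
$m(T_\upsilon(x_n))=A(x_n)-\log a(x_n)-U_*^{-1}(\upsilon)+o(1)$.
\end{theorem}

The range of $\alpha$ cannot be enlarged.

\begin{proposition}[Failure at the critical exponent]\label{prop:sharp}
There is a habitat satisfying \eqref{H1}--\eqref{H3} with $\alpha=1/2$ in
which $\sup\{u(t,x):z(t,x)\ge0\}\to0$ as $t\to\infty$.
\end{proposition}

\subsection{Curved barriers and other habitats}

Let $N\ge2$. Let $\Sigma$ be a closed subset of $\R^N$ which is a smooth
hypersurface without boundary and has a tubular neighborhood of constant
width. It may be unbounded and may have infinitely many components. Let
$\beta$ be smooth, with $0<\inf\beta\le\sup\beta<\infty$. A superscript $0$
refers to the problem on $\R^N$ without a barrier, with the same datum
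$u_0\in C_c^\infty(\R^N)$.

\begin{theorem}[Delay caused by a curved barrier]\label{thm:barrier}
Suppose that, for some $2/3<\kappa\le1$,
\begin{equation}\label{eq:area}
 \mathcal H^{N-1}(\Sigma\cap B(x,r))\le Cr^{N-\kappa}
 \qquad(x\in\R^N,\ r\ge1).
\end{equation}
Then \eqref{eq:barrier} satisfies \eqref{H1}--\eqref{H3} with
$\alpha=(2-\kappa)/(2+\kappa)<1/2$. For every $\upsilon\in(0,1)$,
\begin{equation}\label{eq:delay-O}
 T_\upsilon(x)-T_\upsilon^0(x)=\frac12\log\frac{G^0(x)}{G(x)}+O(1)
 \qquad(|x|\to\infty),
\end{equation}
including on both sides of $\Sigma$. There is a set
$\mathcal G\subset\R^N$, independent of $\upsilon$, with
$|B(0,R)\setminus\mathcal G|=o(R^N)$, in which every sequence tending to
infinity is planar. As $|x|\to\infty$ in $\mathcal G$,
\begin{equation}\label{eq:delay-o}
 T_\upsilon(x)-T_\upsilon^0(x)
 =\frac12\log\frac{a^0(x)G^0(x)}{a(x)G(x)}+o(1).
\end{equation}
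If $\Sigma$ is bounded, one may take $\mathcal G=\R^N$.
\end{theorem}

The case $\kappa=1$ contains all uniformly smooth Lipschitz graphs and
boundaries of convex sets. Unlike the planar delay, the quantity
\eqref{eq:delay-O} may be unbounded. Remark~\ref{rem:spheres} gives
examples with logarithmic and with polynomial growth.

\begin{theorem}[Further habitats]\label{thm:others}
Hypotheses \eqref{H1}--\eqref{H3} hold with $\alpha=1/3$ in each of the
following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is a complete connected noncompact manifold without boundary,
with nonnegative Ricci curvature and Riemannian measure.
\item $M$ is the epigraph in $\R^N$ of a smooth function with bounded first
and second derivatives, with Neumann conditions.
\item $\Sigma$ is the graph of a convex function as in \textup{(ii)}, the
diffusivities above and below it are constants $D_+\ge D_->0$, and
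$D_\pm\partial_nu_\pm=(u_+-u_-)/\beta$ on $\Sigma$.
\end{enumerate}
\end{theorem}

Case (iii) includes a planar interface between any two diffusivities.

\subsection{Proof strategy}

Dividing $u$ by $\e^{2t}G$ turns the linearized equation into the backward
equation of a Doob transform of the diffusion. Our main estimate,
Proposition~\ref{prop:key}, says that over a time $h$ the increment of $A$
along this process has mean $-2h+O(h^\alpha)$ and variance
$2h+O(h^{\alpha+1/2})$. The error in the mean must be much smaller than
$\sqrt h$. We reach this precision by estimating exponential martingales in
both directions of time, a device due to Lyons and Zheng~\cite{LZ} and
Takeda~\cite{Takeda}. We apply it to five linear combinations of $A$ and a
distance function, and conclude with the parallelogram law.

This estimate replaces the one-dimensional equation. As in \cite{HNRR1},
the leading edge is compared with a Dirichlet heat solution. As in
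\cite{RRR}, the comparison function consists of the principal mode with a
slowly varying coefficient and a smaller correction. Since $A$ satisfies no
useful differential inequality, we compare over finite time steps whose
length depends on $z$. To identify the amplitude, we write $u$ at one large
time in terms of a family of resolvent potentials, and evolve each of them
by the half-line heat kernel. Sliding then gives the wave profile. For
barriers, \eqref{H3} follows by giving a Brownian bridge a random
displacement, so that it spends little time near $\Sigma$.

\section{Kernels and the Green transform}\label{sec:prelim}

Through Section~\ref{sec:inner} we assume \eqref{H1}--\eqref{H3} with
$\alpha<1/2$, although the present section needs only $\alpha<1$. Constants
may depend on the habitat, $u_0$, $f$, $C_0$ and $\alpha$. Fix $o\in M$.
Standard parabolic theory gives continuity and positivity of $p_t$, $G$ and
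$u(t)$ for $t>0$, together with the comparison principle.

The semigroup is conservative, by Gaffney's argument~\cite{Gaffney}.
Indeed, $\rho=d(o,\cdot)$ satisfies $|\nabla\rho|\le1$ and $[\rho]=0$. If
$w=P_sv$ with $v\in C_c^\infty(M)$, testing with truncations of
$\e^{2\rho}w$ gives $\int_0^t\|\e^\rho\nabla w\|_2^2\dd s<\infty$. With
$\chi_n=\min\{1,(n+1-\rho)_+\}$, the derivative of $\int w\chi_n\dd\mu$ is
bounded in modulus by $\|\e^\rho\nabla w\|_2\,\e^{-n}\mu(B(o,n+1))^{1/2}$.
By \eqref{H2}, mass is conserved.

Let $X$ be the process associated with \eqref{eq:form}, with laws $\Pp_x$.
It is a reflecting diffusion whose only jumps go from $\xi$ to $\iota\xi$,
a version of Lejay's snapping out Brownian motion~\cite{Lejay}. Summing
\eqref{H1} over annuli and using \eqref{H2} gives
$\Pp_x(d(x,X_s)>r)\le C\e^{-cr^2}$ for $s\le1$. By the Markov property,
\begin{equation}\label{eq:expmom}
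 \E_x\,\e^{\lambda d(x,X_s)}\le\e^{C_\lambda(1+s)}
 \qquad(\lambda>0,\ s\ge0).
\end{equation}
Hence
\begin{equation}\label{eq:tail}
 u(t,x)\le\e^tP_tu_0(x)\le\e^{C'_\lambda(1+t)-\lambda d(o,x)}.
\end{equation}
By Jensen's inequality we may take $C_\lambda=O(\lambda)$ in
\eqref{eq:expmom} as $\lambda\downarrow0$. Thus
$G=\int_0^\infty\e^{-s}P_su_0\dd s$ decays exponentially. Together with
\eqref{H3}, this gives
\begin{equation}\label{eq:Acoarse}
 A(x)\ge c\,d(o,x)-C,\qquad |A(x)-A(y)|\le2d(x,y)+C.
\end{equation}
In particular, the sublevel sets of $A$ are compact.

Define a sub-Markov semigroup and its potential operator by
\[
 K_sv=\e^{-s}G^{-1}P_s(Gv),\qquad
 \cR j=\int_0^\infty K_sj\dd s=G^{-1}(1-L)^{-1}(Gj).
\]
By \eqref{eq:expmom} and \eqref{eq:Acoarse},
\begin{equation}\label{eq:Kmom}
 K_s\bigl(\e^{d(x,\cdot)}\bigr)(x)\le\e^{C(1+s)}.
\end{equation}
Let $b_0=\max_{\supp u_0}A$. For $b\ge b_0$, a \emph{potential of level
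$b$} is a function $k=\cR j$, where $j\ge0$ is continuous and vanishes on
$\{A>b\}$. We put $\|k\|=\sup k+\sup j$. The constant $1=\cR(u_0/G)$ is a
potential of level $b_0$.

\begin{lemma}[Occupation of slabs]\label{lem:slab}
For $b\in\R$ and $s,w\ge0$,
\[
 K_s\one_{\{A\ge b\}}\le\e^{A-b-s},\qquad
 \cR\one_{\{b\le A\le b+w\}}\le w+1.
\]
\end{lemma}

\begin{proof}
The first bound follows from $K_s\e^A=\e^{-s}\e^A$. At points of the slab
it gives the second, since $\int_0^\infty\min\{1,\e^{w-s}\}\dd s=w+1$. At
other points, apply the strong Markov property at the entrance time $\tau$
of the slab, and use $\E_x[\e^{-\tau}G(X_\tau)]\le G(x)$.
\end{proof}

\begin{lemma}[Regularity in time]\label{lem:time}
For $s\ge1$, $\tau\ge0$ and bounded $v$,
\[
 \|K_{s+\tau}v-K_sv\|_\infty\le C(1+\tau)s^{-1/2}\|v\|_\infty .
\]
\end{lemma}

\begin{proof}
We use Mineka's coupling~\cite{Mineka}. By the triangle inequality we may
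assume $\tau\ge1$. Write $\tau=n\theta$ with $n\in\mathbb N$ and
$1/2\le\theta\le1$. Make $K$ Markovian by adding an absorbing state at
which $v=0$. By \eqref{H1} and \eqref{eq:Acoarse}, there are $c\in(0,1)$
and probability measures $\pi_y$ with $K_t(y,\cdot)\ge c\pi_y$ for
$1\le t\le2$.

Consider a chain consisting of a position and a clock. At each step it
chooses $t\in\{1,1+\theta\}$ by a fair coin, moves according to $K_t$, and
advances the clock by $t$. Start two copies at $x$, with clocks $0$ and
$-\tau$, and couple them as follows. With probability $c$, they move to a
common point of law $\pi_y$ and toss independent coins. Otherwise they use
the same coin and move to a common point of the residual law.

The positions always agree. The difference of the clocks, divided by
$\theta$, is a lazy simple random walk started at $n$. It fails to reach
zero in $\lfloor s/2\rfloor$ steps with probability at most $Cn/\sqrt s$.
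During these steps, $K_{s-\text{clock}}v(\text{position})$ is a bounded
martingale for each copy. Optional stopping proves the lemma.
\end{proof}

\section{Brownian behavior of the Green distance}\label{sec:key}

For a given starting point $x$, write
\[
 S_s(y)=A(y)-A(x)+2s.
\]

\begin{proposition}[Moments of the Green increment]\label{prop:key}
There is $C_*>0$ with the following property. If $k$ is a potential of
level $b$, $h\ge2$, and $A(x)\ge b+C_*h$, then
\begin{equation}\label{eq:key}
\begin{aligned}
 |K_hk(x)-k(x)|&\le C\|k\|\,\e^{-h},\\
 |K_h(kS_h)(x)|&\le C\|k\|\,h^\alpha,\\
 |K_h(kS_h^2)(x)-2hk(x)|&\le C\|k\|\,h^{\alpha+1/2}.
\end{aligned}
\end{equation}
Moreover, for every $p\ge1$,
\begin{equation}\label{eq:key-p}
 K_s(|S_s|^p)(x)\le C_p(1+s)^{p/2}\qquad(0\le s\le h).
\end{equation}
\end{proposition}

\subsection{Exponential martingales and time reversal}

We recall what is needed from \cite[Chapter~5]{FOT}. Let $\ell$ be the
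positive continuous additive functional with Revuz measure $\nu$. It
compensates the jumps of $X$. If $\chi$ is continuous and locally in the
form domain, Fukushima's decomposition reads
\[
 \chi(X_t)-\chi(X_0)=\sM^\chi_t+\sN^\chi_t.
\]
Both terms are linear in $\chi$. The process $\sN^\chi$ is continuous and
locally of zero energy. The local martingale $\sM^\chi$ is the sum of a
continuous part, with bracket $2\int|\nabla\chi|^2(X_s)\dd s$, and the
compensated sum of the jumps $[\chi](X_{s-})$. Localization uses cutoffs
depending on $d(o,\cdot)$, which do not see the jumps.

Under $\Pp_\mu=\int\Pp_y\dd\mu(y)$, reversal of a finite time interval
preserves the law of $X$. It leaves invariant the increments over that
interval of positive continuous additive functionals. It also leaves
invariant the increment of $\sN^\chi$, which is the observation of Lyons
and Zheng. This is clear for $\chi$ in the domain of $L$, when
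$\sN^\chi_t=\int_0^tL\chi(X_s)\dd s$. It follows in general by
localization, because $\chi\mapsto\sN^\chi_t$ is continuous from the form
domain to $L^2(\Pp_\mu)$.

We work on the time interval $[1,h]$, and set
\begin{gather*}
 \sD(\chi)=\chi(X_h)-\chi(X_1),\qquad \sN(\chi)=\sN^\chi_h-\sN^\chi_1,\\
 \sQ(\chi)=\int_1^h|\nabla\chi|^2\dd s
   +\int_1^h\bigl(\e^{[\chi]}-1-[\chi]\bigr)\dd\ell .
\end{gather*}
Integrands are evaluated along $X$. The variable
$\exp(\sD(\chi)-\sN(\chi)-\sQ(\chi))$ is the terminal value of a positive
local martingale started from $1$. Reversal changes the sign of $\sD(\chi)$
and preserves $\sN(\chi)$ and $\sQ(\chi)$. Since $X_1$ has density at most
$C_0/V(x)$ under $\Pp_x$, we obtain, for every ball $B$ and both signs,
\begin{equation}\label{eq:reversal}
 \E_x\bigl[\e^{\pm\sD(\chi)-\sN(\chi)-\sQ(\chi)};\ X_1,X_h\in B\bigr]
 \le C_0\,\mu(B)/V(x).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:key}}

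By homogeneity, and since $k=(1+k)-1$, it suffices to treat $k=\cR j$ with
$1\le k\le2$ and $j\le C$. By continuity, exceptional starting points may be
ignored. Put $\Phi=kG$ and $\tA=-\log\Phi=A+O(1)$. Then $\tA$ satisfies
\eqref{H3} with another constant, so $[\tA]$ is bounded. Also
$L\Phi=(1-j/k)\Phi$.

\emph{Step 1: change of measure.}
On paths up to time $h$, define
\[
 \Lambda=\tA(x)-\tA(X_h)-h,\qquad \Q'=\e^\Lambda\,\Pp_x,\qquad
 \Q=\exp\Bigl(\int_0^h\frac jk\dd s\Bigr)\Q'.
\]
The Feynman--Kac formula shows that $\Q$ is a probability measure. We have
$\Q'\le\Q$ and
\begin{equation}\label{eq:KQ}
 K_h(kv)(x)=k(x)\,\E_{\Q'}[v(X_h)].
\end{equation}
The support of $j$ is at distance at least $(C_*h-C)/2$ from $x$. If $C_*$
is large, \eqref{eq:Kmom} shows that the total mass of $\Q-\Q'$ is
\begin{equation}\label{eq:defect}
 \frac1{k(x)}\int_0^hK_sj(x)\dd s\le C\e^{-h}.
\end{equation}
This proves the first estimate in \eqref{eq:key}.

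Let $\rho=d(x,\cdot)$. By \eqref{eq:Kmom} and \eqref{eq:defect}, outside an
event of $\Q$-probability $C\e^{-h^\alpha}$ we have
\[
 \rho(X_1)\le h^\alpha,\qquad\rho(X_h)\le Ch,\qquad
 \int_0^h\frac jk\dd s\le1.
\]
Below, $\approx$ and $\gtrsim$ denote equality and inequality up to an
\emph{additive} error $Ch^\alpha$. For any random variable $Y$, event
$\mathcal A$ and $\lambda>0$,
\[
 \Q'(\mathcal A\cap\{Y-\Lambda>\lambda\})\le\e^{-\lambda}\E_x[\e^Y;\mathcal A].
\]
Combine this with \eqref{eq:reversal} for $B=B(x,Ch)$, and use \eqref{H2}.
Outside a further event of $\Q$-probability $C\e^{-h^\alpha}$, we get
\begin{equation}\label{eq:five}
 \sN(\chi)+\sQ(\chi)\gtrsim|\sD(\chi)|-\Lambda,\qquad
 \chi\in\bigl\{\rho,\,-\rho,\,\tfrac12(\rho-\tA),\,\tA,\,-2\rho-\tA\bigr\}.
\end{equation}
We call the event on which all these bounds hold the good event.

\emph{Step 2: pathwise estimates on the good event.}
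Set
\[
 I=\int_1^h|\nabla\tA|^2\dd s,\qquad
 I_\rho=\int_1^h|\nabla\rho|^2\dd s\le h,\qquad
 I_+=\int_1^h|\nabla(\rho+\tA)|^2\dd s.
\]
We have $-\sD(\tA)\approx\Lambda+h$, and \eqref{H3} gives
$\sD(\rho)\gtrsim\Lambda+h$. Since $[\rho]=0$, the choices $\chi=\pm\rho$
in \eqref{eq:five} yield
\[
 \pm\sN(\rho)+I_\rho\gtrsim\sD(\rho)-\Lambda\gtrsim h\ge I_\rho .
\]
Therefore
\[
 \sN(\rho)\approx0,\qquad I_\rho\approx h,\qquad\sD(\rho)\approx\Lambda+h.
\]
Each of the other three functions in \eqref{eq:five} now has
$\sD(\chi)\approx\pm(\Lambda+h)$. For them,
\begin{equation}\label{eq:three}
 \sN(\chi)+\sQ(\chi)\gtrsim h.
\end{equation}
It\^o's formula for $\Phi=\e^{-\tA}$ also gives
\begin{equation}\label{eq:harmonic}
 -\sN(\tA)+\sQ(-\tA)=\int_1^h(1-j/k)\dd s\approx h.
\end{equation}

Take first $\chi=\frac12(\rho-\tA)$. Direct expansion gives
\[
 \sQ(\chi)=\tfrac12I_\rho+\tfrac12\sQ(-\tA)-\tfrac14I_+-\tfrac12J,
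 \qquad J=\int_1^h\bigl(\e^{-[\tA]/2}-1\bigr)^2\dd\ell .
\]
By \eqref{eq:harmonic}, the left side of \eqref{eq:three} is then
$\approx h-\frac14I_+-\frac12J$. Hence $I_+\approx0$ and $J\approx0$.
Because $[\tA]$ is bounded,
\begin{equation}\label{eq:nojump}
 \int_1^h[\tA]^2\dd\ell\approx0.
\end{equation}
All jump terms are thus negligible, and \eqref{eq:harmonic} becomes
$\sN(\tA)\approx I-h$.

The choice $\chi=\tA$ in \eqref{eq:three} now gives $2I-h\gtrsim h$. For
$\chi=-2\rho-\tA$, the parallelogram law gives
\[
 \sQ(\chi)\approx2I_\rho+2I_+-I\approx2h-I,\qquad \sN(\chi)\approx h-I,
\]
so that $3h-2I\gtrsim h$. These two inequalities show that
\begin{equation}\label{eq:Ih}
 I\approx h,\qquad\sN(\tA)\approx0.
\end{equation}

\emph{Step 3: moments.}
By Girsanov's theorem,
\[
 \mathcal M_t=\sM^{\tA}_t-\sM^{\tA}_1+2\int_1^t|\nabla\tA|^2\dd s
 -\int_1^t[\tA]\bigl(\e^{-[\tA]}-1\bigr)\dd\ell
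\]
is a local $\Q$-martingale on $[1,h]$. It has bounded jumps and the
continuous predictable bracket
\[
 \langle\mathcal M\rangle_t=2\int_1^t|\nabla\tA|^2\dd s
 +\int_1^t[\tA]^2\e^{-[\tA]}\dd\ell .
\]
On the good event, \eqref{eq:nojump} and \eqref{eq:Ih} give
$\langle\mathcal M\rangle_h\approx2h$ and
$\mathcal M_h\approx\sD(\tA)+2h\approx S_h(X_h)$.

Stop $\mathcal M$ when its bracket reaches $Ch$, with $C$ so large that
this does not happen on the good event. Let $\mathcal M^*$ be the terminal
value. Optional stopping and the Burkholder--Rosenthal inequality give
\[
 \E_\Q\mathcal M^*=0,\qquad\E_\Q(\mathcal M^*)^2=2h+O(h^\alpha),\qquad
 \|\mathcal M^*\|_{L^p(\Q)}\le C_p\sqrt h.
\]
By \eqref{eq:Acoarse} and \eqref{eq:Kmom},
$\|S_h(X_h)\|_{L^p(\Q')}\le C_ph$ for every $p$. Applying Cauchy--Schwarz
off the good event, we obtain
\[
 \|S_h(X_h)-\mathcal M^*\|_{L^p(\Q')}\le C_ph^\alpha .
\]
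With \eqref{eq:KQ} and \eqref{eq:defect}, this proves \eqref{eq:key}.
Taking $k=1$ and replacing $h$ by $s$ proves \eqref{eq:key-p} for $s\ge2$.
For $s<2$, it follows from \eqref{eq:Kmom}.\qed

\section{Comparison at the leading edge}\label{sec:comparison}

Fix $\delta=(1-2\alpha)/3$ and $\varepsilon=\delta/4$. Put
\[
 W=\e^zu=t^{3/2}\e^{-2t}u/G,\qquad q=1-f(u)/u,
\]
so that $0\le q\le Cu$. For a function $v(t,x)$, define
\[
 \cT_hv(t,x)=\Bigl(\frac t{t-h}\Bigr)^{3/2}K_h\bigl(v(t-h,\cdot)\bigr)(x).
\]
Let $\cT^q_h$ be the same operator with the factor
$\exp(-\int_0^hq(t-s,X_s)\dd s)$ inserted in the expectation defining
$K_h$. Both operators are linear and positive. The Feynman--Kac formula
gives
\begin{equation}\label{eq:FK}
 W=\cT^q_hW,\qquad \cT^q_hv\le\cT_hv\quad(v\ge0).
\end{equation}
A function $\Psi(t,z)$ is regarded as a function of $(t,x)$ through
$z=z(t,x)$. The relevant one-dimensional operator is
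\[
 \cD=\partial_t-\partial_z^2-\frac3{2t}.
\]

\subsection{A single time step}

\begin{lemma}[Consistency]\label{lem:step}
Let $r$ be sufficiently large, $t\ge r^2$, and
$\frac12r^{2-2\delta}\le h\le r^{2-2\delta}$. Let $k$ be a potential of
level $b$, let $A(x)\ge b+C_*h$, and put $z=z(t,x)$. Suppose that
\[
 |\partial_t^i\partial_z^l\Psi|\le\Xi\, r^{-2i-l}\quad(2i+l\le4)
 \quad\text{on }[t-h,t]\times[z-r/2,z+r/2],
\]
and that $|\Psi(t-h,z+Z)|\le\Xi(1+|Z|/r)^5$ for all $Z\in\R$. Then, at
$(t,x)$,
\[
 |\cT_h(k\Psi)-k\Psi+hk\,\cD\Psi|\le C\|k\|\,\Xi\,h\,r^{-2-\delta}.
\]
\end{lemma}

\begin{proof}
We have $z(t-h,y)=z+Z$ with
$Z=S_h(y)-\frac32\log\frac t{t-h}=S_h(y)+O(1)$. Taylor's formula for
$|Z|\le r/2$, and the growth bound otherwise, give
\begin{align*}
 \Bigl(\frac t{t-h}\Bigr)^{3/2}\Psi(t-h,z+Z)
 ={}&\Psi-h\Psi_t+\frac{3h}{2t}\Psi+Z\Psi_z+\frac{Z^2}2\Psi_{zz}\\
 &+\Xi\,O\Bigl(\frac{(\sqrt h+|Z|)^3}{r^3}+\frac{|Z|^5}{r^5}\Bigr).
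\end{align*}
Multiply by $k(y)$ and integrate against $K_h(x,\mathrm dy)$. By
Proposition~\ref{prop:key}, the result differs from $k(\Psi-h\cD\Psi)$ by
at most
\[
 C\|k\|\,\Xi\Bigl(\e^{-h}+\frac{h^\alpha}r+\frac{h^{3/2}}{r^3}\Bigr)
 \le C\|k\|\,\Xi\,r^{-3\delta}.
\]
Finally, $r^{-3\delta}\le2hr^{-2-\delta}$.
\end{proof}

\subsection{A supersolution and the upper bound}

Write $\bar z=\max\{z,1\}$, and set
\[
 \phi(t,z)=z_+\e^{-z^2/(4t)},\qquad
 \Theta(y)=\frac{y^{1-2\varepsilon}}{(1+y^2)^2},\qquad
 F(t,z)=t^{1/2-\varepsilon}\,\Theta(\bar z/\sqrt t).
\]
For $t\ge T$, define
\[
 E_T=F+C_1(T^{-\varepsilon}-t^{-\varepsilon})\phi.
\]
If $z>1$ and $y=z/\sqrt t$, then $\cD\phi=0$ and
\[
 \cD E_T=t^{-1/2-\varepsilon}\Bigl(-\Theta''-\frac y2\Theta'
 -(1+\varepsilon)\Theta+C_1\varepsilon y\e^{-y^2/4}\Bigr).
\]
The sum of the first three terms in the parentheses is asymptotic to
$2\varepsilon(1-2\varepsilon)y^{-2}\Theta$ as $y\to0$, and to $\Theta/2$ as
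$y\to\infty$. We fix $C_1$ so large that the whole sum is at least
$c(1+y^{-2})\Theta$ for all $y>0$. Thus
\begin{equation}\label{eq:margin}
 \cD E_T\ge cFr^{-2},\qquad r=\min\{z,\sqrt t\}.
\end{equation}

With this $r$ and $h=r^{2-2\delta}$, both $\phi$ and $E_T$ satisfy the
assumptions of Lemma~\ref{lem:step} for $t\ge2T$ and large $r$, with
$\Xi=Cr^{2\varepsilon}F(t,z)$ and $C$ independent of $T$. Indeed, for
$y\le1$ we have $\Xi\asymp z$, and both functions are $O(\bar z)$
everywhere. For $y\ge1$ we have $\Xi\asymp\sqrt t\,y^{-3-2\varepsilon}$,
and both functions are $O(\sqrt t(1+y_+)^{-3-2\varepsilon})$ everywhere.
The derivative bounds follow by scaling.

The error in Lemma~\ref{lem:step} is then $O(hFr^{-2-2\varepsilon})$, which
is smaller than the gain from \eqref{eq:margin}. Hence there are $z_0$ and
$T_0\ge z_0^2$ such that
\begin{equation}\label{eq:super}
 \cT_hE_T\le E_T-chFr^{-2},\qquad
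 |\cT_h(k\phi)-k\phi|\le C\|k\|hFr^{-2}
\end{equation}
whenever $T\ge T_0$, $t\ge2T$, $z\ge z_0$, and $k$ is a potential of level
$T$. Here we used $A(x)\ge m(t)\ge T+C_*t^{1-\delta}$. In this range
$2\le h\le t/2$.

By \eqref{eq:tail} and \eqref{eq:Acoarse}, there is $\lambda\ge4\e^{z_0}$
such that $W\le\lambda E_{T_0}$ for $T_0\le t\le2T_0$. Suppose this holds
on $[T_0,t_1]$ with $t_1\ge2T_0$, and let $t_1<t\le t_1+1$. If $z\le z_0$,
then $W\le\e^{z_0}$ and $F\ge1/4$. If $z>z_0$, then \eqref{eq:FK} and
\eqref{eq:super} give $W\le\lambda\cT_hE_{T_0}\le\lambda E_{T_0}$. By
induction the inequality holds for all $t\ge T_0$. Therefore
\begin{equation}\label{eq:upper}
 W\le C(F+\phi)\le C\,\frac{\bar z}{(1+\bar z^2/t)^2}\le C\sqrt t
 \qquad(t\ge T_0).
\end{equation}
This proves the upper bound in \eqref{eq:two-sided}.

\subsection{Stability and the lower bound}

By \eqref{eq:upper}, $q\le C\min\{1,\e^{-z/2}\}$. Let $t\ge2T_0$,
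$2\le h\le t/2$, $z\ge1$ and $A(x)\ge b_0+C_*h$. For $s\le h$ we have
$z(t-s,y)\ge z-|S_s(y)|-2$. Splitting at $|S_s|=z/2$ and using
\eqref{eq:key-p}, we get $K_s(q(t-s)^2)(x)\le C_p(\sqrt h/z)^{2p}$ for
every $p$. The inequality $1-\e^{-\theta}\le\theta$ and Cauchy--Schwarz
then give, for $v\ge0$,
\begin{equation}\label{eq:absorption}
 0\le(\cT_h-\cT^q_h)v(t,x)\le
 C_p\,h\Bigl(\frac{\sqrt h}z\Bigr)^p\bigl(K_h(v(t-h)^2)(x)\bigr)^{1/2}.
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
There is $\lambda_0>0$ with the following property. Let $T\ge T_0$, and let
$k$ be a potential of level $T$. Each of the inequalities
\begin{align*}
 W&\ge k\phi-\lambda E_T,&&\text{where }\lambda\ge\lambda_0\|k\|,\\
 W&\le k\phi+\lambda E_T,&&\text{where }\lambda\ge\lambda_0(1+\|k\|),
\end{align*}
holds on $[T,\infty)\times M$ if it holds on $[T,2T]\times M$.
\end{lemma}

\begin{proof}
For $z\le z_0$, both inequalities follow from $0\le W\le\e^{z_0}$,
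$\phi\le z_0$ and $E_T\ge1/4$. For $t\ge2T$ and $z>z_0$, take $r$ and $h$
as in \eqref{eq:super}. Then $\sqrt h/z\le z^{-\delta}$ and
$Fr^{-2}\ge cz^{-6}$. For $v=k\phi$, the last factor in
\eqref{eq:absorption} is at most $C\|k\|z$. Choosing $p$ large, we see that
\eqref{eq:super} remains true with $\cT_h^q$ in place of $\cT_h$. If
$\lambda_0$ is large, it follows that
\[
 \cT^q_h(k\phi-\lambda E_T)\ge k\phi-\lambda E_T,\qquad
 \cT^q_h(k\phi+\lambda E_T)\le k\phi+\lambda E_T.
\]
Since $W=\cT_h^qW$, the induction used for \eqref{eq:upper} applies.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:position}]
Put $\lambda_1=\lambda_0\|1\|$, and fix $T\ge T_0$ with
$\lambda_1C_1T^{-\varepsilon}\le1/2$. The subset of $[T,2T]\times M$ where
$\phi\ge\lambda_1E_T$ is compact, since $\phi$ has Gaussian decay and $F$
has polynomial decay. As $W>0$, there is $c>0$ with
$W\ge c(\phi-\lambda_1E_T)$ on $[T,2T]\times M$.
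Lemma~\ref{lem:stability}, with $k\equiv c$, gives
$W\ge c(\phi/2-\lambda_1F)$ for $t\ge T$. For $1\le z\le\sqrt t$ we have
$F/\phi\le Cz^{-2\varepsilon}$. Hence, for some $z_1\ge1$,
\begin{equation}\label{eq:lower}
 u\ge cz\e^{-z}\qquad(t\ge T,\ z_1\le z\le\sqrt t).
\end{equation}

We turn to the region $z\le z_1$. Let $B=B(x,1)$, and let $C_2$ bound the
oscillation of $A$ on all unit balls. For $x$ outside a large compact set,
define $t_x$ by $z(t_x,x)=z_1+C_2+2$. For the other $x$, put $t_x=1$. By
\eqref{eq:lower} and positivity, $u(t_x)\ge\eta\one_B$ with $\eta>0$
independent of $x$.

By \eqref{eq:expmom} and symmetry, at least half of the mass $V(x)$ of
$P_{s/2}\one_B$ lies in $B(x,C(1+s))$. For $y\in B$, \eqref{H1},
\eqref{H2} and Cauchy--Schwarz therefore give
\begin{equation}\label{eq:return}
 P_{s+1}\one_B(y)\ge\frac c{V(x)}\int_BP_s\one_B\dd\mu
 =\frac c{V(x)}\|P_{s/2}\one_B\|_2^2\ge c\,\e^{-Cs^\alpha}.
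\end{equation}
Choose $\tau\ge1$, independent of $x$, so that
$\e^{s/2}P_s\one_B\ge\one_B$ for $s\ge\tau$. Decrease $\eta$ so that
$f(v)\ge v/2$ on $[0,\eta\e^\tau]$. Then $\eta\e^{s/2}P_s\one_B$ is a
subsolution for $s\le2\tau$, and iteration gives $u(t_x+s)\ge\eta\one_B$
for all $s\ge\tau$. For $1\le s\le\tau$ we use \eqref{eq:return} directly.
Since $z\le z_1$ and $t\ge2$ imply $t\ge t_x+1$, we obtain $u\ge c_2>0$ in
that region. This completes \eqref{eq:two-sided}.

Finally, $f(v)\ge c(1-v)$ on $[c_2,1]$. The equation for $1-u$ gives
\[
 1-u(t,x)\le\e^{-ch}+c\int_0^h\Pp_x\bigl(z(t-s,X_s)>z_1\bigr)\dd s
 \qquad(t\ge h+2).
\]
If $z(t,x)\to-\infty$, then $t\to\infty$. For fixed $h$ the integral tends
to zero uniformly, by \eqref{eq:expmom} and \eqref{eq:Acoarse}. Thus
$u\to1$. Together with \eqref{eq:tail} and the upper bound, this gives
$m(T_\upsilon(x))=A(x)+O(1)$, which is \eqref{eq:arrival}.
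\end{proof}

\section{Identification of the amplitude}\label{sec:amplitude}

In view of Lemma~\ref{lem:stability}, it is enough to approximate $W$ by
$k\phi$, for a suitable potential $k$, on one late time interval. The
natural size of $W$ is $\sqrt t$. Fix $\gamma=\delta/30$.

\subsection{Slow variation in time}

\begin{lemma}\label{lem:slow}
As $t\to\infty$, uniformly for $A(x)\ge t$,
\begin{align}
 W(t,x)&=K_s\bigl(W(t-s)\bigr)(x)+o(\sqrt t),&&2\le s\le t^{1-3\gamma},
 \label{eq:linear}\\
 W(t',x)&=W(t,x)+o(\sqrt t),&&|t'-t|\le t^{1/2-2\gamma}.\label{eq:slow}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{eq:linear} in the larger range $A(x)\ge t/2$. If
$z\le t^{1/2-\gamma}$, both terms are $O(t^{1/2-\gamma})$ by
\eqref{eq:upper} and \eqref{eq:key-p}. Otherwise
$\sqrt s/z\le t^{-\gamma/2}$, and the claim follows from \eqref{eq:FK},
\eqref{eq:absorption} and $t/(t-s)\to1$.

For \eqref{eq:slow}, put $s=\frac12t^{1-3\gamma}$. Use \eqref{eq:linear} to
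express both $W(t,x)$ and $W(t',x)$ through $W(t-s)$. By
Lemma~\ref{lem:time}, the two expressions differ by $O(t^{1/2-\gamma/2})$.
\end{proof}

\subsection{Representation at one time}

For large $T$, introduce the scales
\[
 H=T^{1-5\gamma},\qquad w=T^{1/2-9\gamma/4},\qquad r=T^{1/2-3\gamma}.
\]
They satisfy $r\ll\sqrt H\ll w\ll T^{1/2-2\gamma}\ll\sqrt T\ll H$. Fix a
smooth probability density $\vartheta$ supported in $(1,2)$, and put
$\vartheta_T(t)=H^{-1}\vartheta((T-t)/H)$. For $0\le\zeta\le H/2$, let
$t_\zeta(y)$ be the time at which $z(\cdot,y)=\zeta$. Define
\[
 j^\zeta(y)=\vartheta_T(t_\zeta(y))\,W(t_\zeta(y),y),\qquad
 k^\zeta=\cR j^\zeta,
\]
with $j^\zeta(y)=0$ if there is no such time in $[T-2H,T-H]$.

\begin{lemma}\label{lem:slice}
Each $k^\zeta$ is a potential of level $m(T)-H$. Uniformly as $T\to\infty$,
\begin{align}
 \|k^\zeta\|&\le C\bar\zeta\,(1+\bar\zeta^2/T)^{-2},\label{eq:knorm}\\
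 \sup|k^\zeta-k^{\zeta'}|&=o(\sqrt T)&&\text{if }|\zeta-\zeta'|\le w,
 \label{eq:kcont}\\
 W(T,x)&=k^\zeta(x)+o(\sqrt T)&&\text{if }\zeta=z(T,x)\in[0,H/2].
 \label{eq:slice}
\end{align}
\end{lemma}

\begin{proof}
The source $j^\zeta$ is supported where
$m(T-2H)+\zeta\le A\le m(T-H)+\zeta$. This slab has width at most $2H$ and
lies below the level $m(T)-H$. Thus \eqref{eq:knorm} follows from
\eqref{eq:upper} and Lemma~\ref{lem:slab}.

If $t,t'$ are within $6H$ of $T$, $|t-t'|\le Cw$ and $A(y)\ge3T/2$, then
\eqref{eq:slow} and the smoothness of $\vartheta$ give
\begin{equation}\label{eq:jclose}
 \vartheta_T(t)W(t,y)-\vartheta_T(t')W(t',y)=o(\sqrt T/H).
\end{equation}
Together with Lemma~\ref{lem:slab}, this proves \eqref{eq:kcont}.

Now let $\zeta=z(T,x)$ and $0\le s\le5H$. By \eqref{eq:key-p}, the set
$\{|S_s|>w\}$ has $K_s(x,\cdot)$-measure $o(1)$. Outside this set,
\[
 m(t_\zeta(y))=A(y)-A(x)+m(T)=m(T-s)+S_s(y)+O(1),
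\]
so $t_\zeta(y)=T-s+O(w)$ and \eqref{eq:jclose} applies. Both $j^\zeta$ and
$\vartheta_T(T-s)W(T-s)$ are $O(\sqrt T/H)$ everywhere. Using
\eqref{eq:linear}, we conclude that
\begin{align*}
 \int_0^{5H}K_sj^\zeta(x)\dd s
 &=\int_H^{2H}\vartheta_T(T-s)K_s\bigl(W(T-s)\bigr)(x)\dd s+o(\sqrt T)\\
 &=W(T,x)+o(\sqrt T).
\end{align*}
Finally, $A\ge A(x)-4H$ on the support of $j^\zeta$. By
Lemma~\ref{lem:slab}, the times $s>5H$ contribute $O(\e^{-H})$ to
$k^\zeta(x)$.
\end{proof}

\subsection{Evolution on the diffusive scale}

Let
$\Pi_s(z,\zeta)=(4\pi s)^{-1/2}
(\e^{-(z-\zeta)^2/(4s)}-\e^{-(z+\zeta)^2/(4s)})$
be the Dirichlet heat kernel of the half-line. For $t\ge T$, put
\[
 \Psi_\zeta(t,z)=(t/T)^{3/2}\,\Pi_{t-T+r^2}(z_+,\zeta),\qquad
 Y(t,x)=\int_0^{H/2}k^\zeta(x)\,\Psi_\zeta(t,z(t,x))\dd\zeta .
\]

\begin{lemma}\label{lem:evolution}
For fixed $n\ge2$, we have $W-Y=o(\sqrt T)$ uniformly on
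$[2T,2nT]\times M$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $n$. Since
$\int_0^\infty\zeta\,\Pi_s(z,\zeta)\dd\zeta=z$, \eqref{eq:knorm} gives
$Y\le C\bar z$. Thus $W$ and $Y$ are both $O(w)$ wherever $z\le w$.

Consider first the time $T$. For $w\le z\le H/4$, the kernel
$\Pi_{r^2}(z,\cdot)$ has mass $1-o(1)$ within distance $w$ of $z$. Hence
$W-Y=o(\sqrt T)$ there, by \eqref{eq:kcont} and \eqref{eq:slice}. For
$z>H/4$, both functions are $o(\sqrt T)$ by \eqref{eq:upper} and
\eqref{eq:knorm}.

Given a final time in $[2T,2nT]$, reach it through times $t_i=T+ih$ with
$\frac12r^{2-2\delta}\le h\le r^{2-2\delta}$. Suppose that $i\ge1$ and
$z(t_i,x)>w$. Then $A(x)\ge m(T)$, and $C_*h\le H$. Lemma~\ref{lem:step}
therefore applies to $k^\zeta$ and $\Psi_\zeta$, with $\Xi=C/r$ and
$\cD\Psi_\zeta=0$. Since $\int\|k^\zeta\|\dd\zeta\le CT$, it gives
\[
 |\cT_hY-Y|(t_i,x)\le CThr^{-3-\delta}.
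\]
The same bound holds for $|\cT_hW-W|$ by \eqref{eq:absorption}, because
$\sqrt h/z\le T^{-3\gamma/4}$. The numbers
$e_i=(T/t_i)^{3/2}\sup_M|W(t_i)-Y(t_i)|$ thus satisfy
\[
 e_0=o(\sqrt T),\qquad
 e_i\le\max\{Cw,\ e_{i-1}+CThr^{-3-\delta}\}.
\]
There are at most $2nT/h$ steps, and
$T^2r^{-3-\delta}\le T^{1/2-\delta/6}$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amplitude}}

Define
\[
 k_T=\frac1{2\sqrt\pi\,T^{3/2}}\int_0^{H/2}\zeta\,k^\zeta\dd\zeta.
\]
By \eqref{eq:knorm}, this is a potential of level $2T$ with $\|k_T\|\le C$.
Uniformly for $y,v\ge0$,
\[
 \Pi_1(y,v)=(2\sqrt\pi)^{-1}vy\e^{-y^2/4}+O\bigl(v\min\{1,v^2\}\bigr).
\]
By scaling, for $t\ge2T$,
\[
 \Bigl|t^{3/2}\Pi_{t-T+r^2}(z_+,\zeta)-\frac{\zeta\,\phi(t,z)}{2\sqrt\pi}\Bigr|
 \le C\zeta\sqrt t\,\min\Bigl\{1,\frac{T+\zeta^2}t\Bigr\}.
\]
Integrate this against $T^{-3/2}k^\zeta$, and use \eqref{eq:knorm} and
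Lemma~\ref{lem:evolution}. With $T_1=nT$ and $C$ independent of $n$, we get
\begin{equation}\label{eq:layer}
 |W-k_T\phi|\le\bigl(Cn^{-1/2}+o(1)\bigr)\sqrt t
 \quad\text{on }[T_1,2T_1]\times M .
\end{equation}
On the other hand, put $y=\bar z/\sqrt t$, so that
$t^\varepsilon F=\sqrt t\,\Theta(y)$. Then \eqref{eq:upper} gives
\begin{equation}\label{eq:ends}
 |W-k_T\phi|\le C\Bigl(t^{-\varepsilon}
 +\frac{y\e^{-y^2/4}}{\Theta(y)}\Bigr)t^\varepsilon F.
\end{equation}
The quotient in the parentheses tends to zero as $y\to0$ and as
$y\to\infty$.

Fix $\eta>0$. Use \eqref{eq:ends} for $y$ outside a large compact subset of
$(0,\infty)$. Inside that set use \eqref{eq:layer}, with $n=n(\eta)$ large.
For all sufficiently large $T$, this gives
$|W-k_T\phi|\le\eta T_1^\varepsilon F$ on $[T_1,2T_1]\times M$. For large
$T$, Lemma~\ref{lem:stability} applies from time $T_1$ with
$\lambda=\eta T_1^\varepsilon$, and yields
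\[
 |W-k_T\phi|\le\eta\,(T_1^\varepsilon F+C_1\phi)\qquad(t\ge T_1).
\]
For $1\le z\le R\sqrt t$ we have $F/\phi\le C_Rz^{-2\varepsilon}$. Thus,
for all $T\ge T(\eta)$ and all $R$,
\begin{equation}\label{eq:kT}
 \limsup_{z\to\infty,\ z\le R\sqrt t}|W/\phi-k_T(x)|\le C_1\eta .
\end{equation}

For $x$ outside a compact set, let $a(x)$ be the value of $W/\phi$ at the
time when $z(t,x)=\sqrt t$. Extend $a$ to a positive continuous function on
$M$. By Theorem~\ref{thm:position}, it is bounded above and away from zero.
Estimate \eqref{eq:kT} gives
\begin{equation}\label{eq:akT}
 \lim_{T\to\infty}\limsup_{x\to\infty}|a(x)-k_T(x)|=0,
\end{equation}
and then \eqref{eq:edge}.

It remains to prove \eqref{eq:moment}. Definition \eqref{eq:at} reads
$a_t=\pi^{-1/2}t^{-3/2}\cR(z_+W(t))$. Apply Lemma~\ref{lem:slab} to slabs
of unit width, and use \eqref{eq:upper}. This shows that $a_t\le C$, and
that for $t\asymp T$ the region $z>H/2$ contributes $O(\sqrt T/H)$. In the
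source of $k_T$, change variables from $\zeta$ to $t=t_\zeta(y)$. The
Jacobian is $m'(t)=2+o(1)$, so
\[
 k_T=\int\vartheta_T(t)\,a_t\dd t+o(1)\qquad\text{uniformly on }M.
\]
Now average over $T\in[T',2T']$. The weight
$\int_{T'}^{2T'}\vartheta_T(t)\dd T$ differs from $\one_{[T',2T']}(t)$ by
$o(T')$ in $L^1(\mathrm dt)$. Hence \eqref{eq:moment} follows from
\eqref{eq:akT} and Fatou's lemma.\qed

\section{Inner matching}\label{sec:inner}

We use the representation theorem of \cite{CL}: every positive solution of
$\Delta v=v$ in $\R^N$ has the form
\begin{equation}\label{eq:CL}
 v(y)=\int_{\mathbb S^{N-1}}\e^{-\theta\cdot y}\dd\omega(\theta)
\end{equation}
for a unique finite measure $\omega$. Thus $|\nabla v|\le v$, and equality
at one point forces $\omega$ to be a point mass. By uniqueness, a positive
solution bounded by a multiple of $\e^{-\theta\cdot y}$ is itself such a
multiple.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
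Use Euclidean coordinates centered at $x_n$. By Harnack's inequality and
\eqref{eq:CL}, along a subsequence
$G(x_n+y)/G(x_n)\to\e^{-\theta\cdot y}$ locally uniformly, for some unit
vector $\theta$. For fixed $T$, the function $k_TG\le CG$ solves $Lv=v$
outside a compact set. Every limit of $(k_TG)(x_n+y)/G(x_n)$ is therefore a
multiple of $\e^{-\theta\cdot y}$. By \eqref{eq:akT},
$a(x_n+y)-a(x_n)\to0$ locally uniformly.

Define $t_n$ by $m(t_n)=A(x_n)-\log a(x_n)$, and put
$\zeta=\theta\cdot y-2s$. Then
\[
 z(t_n+s,x_n+y)=\zeta+\log a(x_n)+o(1).
\]
Along a further subsequence, $u(t_n+s,x_n+y)$ converges locally uniformly
to a solution $v(s,y)$ of $v_s=\Delta v+f(v)$ on $\R\times\R^N$.
Theorems~\ref{thm:position} and~\ref{thm:amplitude} give the uniform limits
\begin{equation}\label{eq:limits}
 v\to1\quad(\zeta\to-\infty),\qquad
 v/U_*(\zeta)\to1\quad(\zeta\to+\infty).
\end{equation}
These pass to limits of space--time translates of $v$ that preserve
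$\zeta$. By compactness and the strong maximum principle, $v$ stays away
from $0$ and $1$ on every strip $|\zeta|\le R$.

We show that $v=U_*(\zeta)$ by sliding, as in \cite{BH}. Fix $\tau_0>0$,
and choose $\sigma<1$ with $f'\le-c<0$ on $[\sigma,1]$. By
\eqref{eq:limits}, there is $R$ such that $v\le U_*(\zeta-\tau_0)$ for
$\zeta\ge R$, while $v\ge\sigma$ and $U_*(\zeta)\ge\sigma$ for
$\zeta\le-R$.

Suppose that $\tau\ge\tau_0$ and $v\le U_*(\zeta-\tau)$ on the strip
$|\zeta|\le R$. Then $(v-U_*(\zeta-\tau))_+$ is a bounded entire
subsolution of $\partial_s-\Delta+c$, so it vanishes and the inequality
holds everywhere. This applies to all large $\tau$. Let $\tau_*$ be the
least admissible $\tau\ge\tau_0$. If $\tau_*>\tau_0$, the infimum of
$U_*(\zeta-\tau_*)-v$ on the strip is zero. A limit of translates of $v$
then touches $U_*(\zeta-\tau_*)$ from below, and so equals it at all
earlier times. This contradicts the bound for $\zeta\ge R$.

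Hence $v\le U_*(\zeta-\tau_0)$. The same argument gives
$v\ge U_*(\zeta+\tau_0)$. Letting $\tau_0\downarrow0$, we get
$v=U_*(\zeta)$. In particular $u(t_n+s,x_n)\to U_*(-2s)$ locally uniformly,
along the whole sequence. Theorem~\ref{thm:position} and \eqref{eq:tail}
control large $|s|$. The arrival formula follows because $U_*$ is strictly
decreasing.
\end{proof}

\section{Curved barriers and other habitats}\label{sec:examples}

Since $u_0\le CG$, we have $\partial_sP_sG=P_s(G-u_0)\ge-CP_sG$. Thus, in
every habitat,
\begin{equation}\label{eq:GP}
 G\le CP_1G .
\end{equation}

\begin{lemma}[A kernel criterion]\label{lem:criterion}
Assume \eqref{H1}, \eqref{H2}, $\alpha<1$ and $V\asymp1$. Suppose that for
all $x,y$ there is $t>0$ such that
\begin{equation}\label{eq:criterion}
 \e^{-t}p_t(x,y')\ge\exp\bigl(-d(x,y)-C(1+d(x,y))^\alpha\bigr)
 \qquad(y'\in B(y,1)).
\end{equation}
Then \eqref{H3} holds.
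\end{lemma}

\begin{proof}
Put $\overline G(y)=\int_{B(y,1)}G\dd\mu$ and
$\omega(s)=s+C(1+s)^\alpha$. Since $G\ge\e^{-t}P_tG$, we have
$\overline G(y)\le G(x)\e^{\omega(d(x,y))}$ for all $x,y$. By
\eqref{eq:GP}, \eqref{H1}, Fubini's theorem and subadditivity of $\omega$,
\[
 G(y)\le C\int\e^{-cd(y,y')^2}\,\overline G(y')\dd\mu(y')
 \le CG(x)\,\e^{\omega(d(x,y))}.\qedhere
\]
\end{proof}

\subsection{Local bounds for the transmission kernel}\label{sec:local}

Consider the setting of Theorem~\ref{thm:barrier}. Here $d$ is the
Euclidean distance and $\mu$ is Lebesgue measure, so \eqref{H2} is clear.

Because of the tubular neighborhood, the cut space satisfies uniform
doubling and Poincar\'e inequalities at small scales. Its Neumann kernel
$p_s^{\rm N}$ therefore has two-sided Gaussian bounds in the inner
distance for $s\le1$~\cite{Sturm}. The on-diagonal bound is equivalent to a
Nash inequality, which also holds for the larger form \eqref{eq:form}.
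Davies' method, in the form given for general Dirichlet forms in
\cite[Section~3]{CKS}, turns this inequality into the upper bound in
\eqref{H1}. The weights used are linear functions, which have no jump
across $\Sigma$.

Let $p^{\rm R}_s$ be the Robin kernel of $X$ killed at its first jump.
Duhamel's formula gives
\[
 0\le p^{\rm N}_s(x,y)-p^{\rm R}_s(x,y)\le\int_0^s\!\int_\Gamma
 p^{\rm N}_\tau(x,\xi)\,p^{\rm N}_{s-\tau}(\xi,y)\dd\nu(\xi)\dd\tau
 \le Cs^{(1-N)/2}.
\]
Thus, for small $s$, we have $p_s\ge p_s^{\rm R}\ge cs^{-N/2}$ at inner
distance $O(\sqrt s)$. If $|x-y|\le\sqrt s$ and the inner distance is not
of this order, then $x$ and $y$ lie on opposite sides of a single sheet of
$\Sigma$. Retaining only the paths with one jump, we get
\[
 p_s(x,y)\ge\int_{s/3}^{2s/3}\!\int_\Gamma
 p^{\rm R}_\tau(x,\xi)\,p^{\rm R}_{s-\tau}(\iota\xi,y)\dd\nu(\xi)\dd\tau
 \ge cs^{(1-N)/2}.
\]
In both cases $p_s(x,y)\ge c$. Chaining along the segment, with
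$n\asymp1+|x-y|^2$ steps, gives $p_t(x,y)\ge(cn^{-N/2})^n$ for $1\le t\le2$.
Hence
\begin{equation}\label{eq:crude}
 p_t(x,y)\ge\exp\bigl(-C(1+|x-y|)^3\bigr)\qquad(1\le t\le2),
\end{equation}
which completes \eqref{H1}.

Let $p_t^0$ be the free heat kernel, and put $D(x)=\dist(x,\Sigma)$. The
ratio $p_1/p_1^0$ is at least the probability that the Brownian bridge from
$x$ to $y$ avoids $\Sigma$. This probability is at least
$1-C\e^{|x-y|-D(x)}$. Use this when $D(x)-|x-y|$ is large, and
\eqref{eq:crude} otherwise. In all cases,
\begin{equation}\label{eq:cost}
 \log\frac{p_1(x,y)}{p_1^0(x,y)}\ge-C\e^{2|x-y|-D(x)}.
\end{equation}

\subsection{Randomly displaced bridges}

\begin{lemma}\label{lem:bridge}
Let $\alpha=(2-\kappa)/(2+\kappa)$. For integers $n\ge1$ and
$|x-y|\le3n$,
\[
 p_n(x,y)\ge p_n^0(x,y)\,\e^{-Cn^\alpha}.
\]
\end{lemma}

\begin{proof}
Let $(\omega_i)_{i=0}^n$ be the free Gaussian bridge from $x$ to $y$. Let
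$\xi$ be independent of it and uniform in the unit ball. Set
\[
 \theta_i=\min\{i,n-i\}^{2/(2+\kappa)},\qquad y_i=\omega_i+\theta_i\xi.
\]
Translating the variables in the Chapman--Kolmogorov formula gives
\[
 \frac{p_n(x,y)}{p^0_n(x,y)}
 =\E\prod_{i=0}^{n-1}\frac{p_1(y_i,y_{i+1})}{p_1^0(\omega_i,\omega_{i+1})}.
\]
Apply Jensen's inequality and \eqref{eq:cost}. The terms linear in $\xi$
have mean zero, so
\begin{equation}\label{eq:jensen}
 \log\frac{p_n(x,y)}{p^0_n(x,y)}\ge
 -\frac14\sum_i(\theta_{i+1}-\theta_i)^2
 -C\sum_i\E\,\e^{2|\omega_{i+1}-\omega_i|-D(y_i)}.
\end{equation}
The tubular neighborhood gives
$\e^{-D(v)}\le C\int_\Sigma\e^{-|v-v'|}\dd\mathcal H^{N-1}(v')$. By
\eqref{eq:area}, the mean of $\e^{-D}$ over any ball of radius $\theta$ is
therefore at most $C(1+\theta)^{-\kappa}$. The bridge increments have
uniformly bounded exponential moments. Integrating first in $\xi$, we bound
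the last sum in \eqref{eq:jensen} by $C\sum_i(1+\theta_i)^{-\kappa}$. Both
sums are thus at most
$C\sum_{i=1}^ni^{-2\kappa/(2+\kappa)}\le Cn^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Lemma~\ref{lem:bridge}, with $n=\lfloor|x-y|/2\rfloor+1$, gives
\eqref{eq:criterion}. Thus \eqref{H3} holds, and
Theorems~\ref{thm:position}--\ref{thm:wave} apply with and without the
barrier.

We have $A(x)/|x|\to1$. The upper bound is \eqref{H3}. For the lower bound,
test $G-LG=u_0$ with truncations of $\e^{2\lambda|x|}G$. This gives
$\e^{\lambda|x|}G\in L^2$ for every $\lambda<1$, and \eqref{eq:Acoarse}
makes the bound pointwise. Consequently $\log(A/A^0)\to0$, and
\eqref{eq:delay-O} follows from \eqref{eq:arrival}.

Let $\Sigma'=\Sigma\cup\supp u_0$. Off $\Sigma'$ we have
$\Delta A=|\nabla A|^2-1$. By compactness and \eqref{eq:CL},
$|\nabla A|\le1+o(1)$ as the distance to $\Sigma'$ tends to infinity. Tile
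$\R^N$ by cubes of side $r$. By \eqref{eq:area}, the cubes within distance
$r$ of $\Sigma'$ cover a set of density zero. On every other cube, the
divergence theorem shows that the mean of $1-|\nabla A|^2$ is $O(1/r)$.
Hence the mean of its absolute value tends to zero as $r\to\infty$,
uniformly over these cubes. For each $\eta>0$, the set
\[
 \bigl\{\,\bigl||\nabla A|-1\bigr|>\eta\bigr\}\cup\{D<1/\eta\}
\]
therefore has density zero. A diagonal choice of $\eta=\eta(|x|)\to0$
defines $\mathcal G$.

If $\Sigma$ is bounded or empty, the exterior maximum principle gives
$G\asymp|x|^{-(N-1)/2}\e^{-|x|}$ at infinity. All local limits of $G$ are
then plane exponentials, so every sequence tending to infinity is planar.
Finally, \eqref{eq:delay-o} follows by subtracting the two arrival formulas
of Theorem~\ref{thm:wave}, since $T_\upsilon/T_\upsilon^0\to1$.
\end{proof}

\begin{remark}[Unbounded delays]\label{rem:spheres}
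Let $\beta$ be constant, and let $\Sigma$ consist of the spheres $|x|=R_j$,
where $R_j=2^j$, or $R_j=j^p$ with $p>3$. Then \eqref{eq:area} holds with
$\kappa=1$ or $\kappa=1-1/p$, respectively. Changing $u_0$ changes $A$ by
$O(1)$, so take $u_0$ radial. Between spheres, $\psi=r^{(N-1)/2}G$ solves
$\psi''=(1+O(r^{-2}))\psi$, and $-G'/G=1+O(1/R_j)$ just outside the $j$th
sphere. An inward crossing sends $(G,G')$ to $(G-\beta G',G')$. It
multiplies the coefficient of the mode $\e^{-r}$ by $1+\beta/2+O(1/R_j)$.
The errors are summable, and \eqref{eq:delay-O} becomes
\[
 T_\upsilon(x)-T^0_\upsilon(x)
 =\tfrac12\log(1+\beta/2)\cdot\#\{j:R_j<|x|\}+O(1).
\]
\end{remark}

\subsection{Proof of Theorem~\ref{thm:others}}

In case (i), \eqref{H1} and \eqref{H2} follow from the Gaussian bounds of
Li and Yau~\cite{LY} and Bishop--Gromov comparison. Their Harnack
inequality states that
\[
 P_su_0(y)\le(1+\tau/s)^{N/2}\e^{d^2/(4\tau)}P_{s+\tau}u_0(x),
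 \qquad d=d(x,y).
\]
Take $\tau=d/2$, multiply by $\e^{-s}$, and integrate over $s\ge1$. This
gives $\e^{-1}P_1G(y)\le(1+d/2)^{N/2}\e^dG(x)$. Now \eqref{H3} follows from
\eqref{eq:GP}.

In cases (ii) and (iii), $d$ is comparable with the Euclidean distance and
$\mu$ is Lebesgue measure, so \eqref{H2} holds. The proof of \eqref{H1} in
Section~\ref{sec:local} is unchanged. A shortest path from $x$ to $y$
consists of at most three arcs, each contained in one closed side of the
graph. In (ii) there is only one arc. In (iii) the closed epigraph is
convex and has the larger diffusivity, so the part between the first and
last visits to it may be taken to be a segment.

Put $w=C(1+d)^{1/3}$ with $C$ large, and translate each arc vertically by
$w$ into its own side. Its length $l$ is unchanged, and it now lies at
distance at least $cw$ from the graph. Traverse it at constant speed in
time $t=1+l/2$. A Brownian bridge of duration $t$ stays in a ball of radius
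$cw/2$ with probability at least $c\e^{-Ct/w^2}$. This event is symmetric,
so the Cameron--Martin formula and Jensen's inequality give
\[
 \e^{-t}p_t(x',y')\ge ct^{-N/2}\exp\Bigl(-t-\frac{l^2}{4t}-\frac{Ct}{w^2}\Bigr)
 \ge\e^{-l-Cw}
\]
for $x',y'$ within unit distance of the ends of the translated arc. The at
most four connecting displacements have length $O(w)$. By chaining the
lower bound in \eqref{H1}, each costs a factor $\e^{-Cw}$. This proves
\eqref{eq:criterion} with $\alpha=1/3$.\qed

\section{The critical exponent}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $M=[0,\infty)$ with $\mathrm d\mu=\e^{\psi}\dd x$, where $\psi$ is
smooth and, for large $x$,
\[
 \psi'=\frac{\sigma^2-1-\sigma'}\sigma,\qquad\sigma(x)=1-3x^{-1/2}.
\]
Then $L=\partial_x^2+\psi'\partial_x$ has bounded drift, which gives
\eqref{H1}. Since $|\psi'|\le C(1+x)^{-1/2}$, we have
$|\psi(x)-\psi(y)|\le C|x-y|^{1/2}$. Thus \eqref{H2} holds with
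$\alpha=1/2$. For large $x$, the function $\exp(-\int\sigma)$ solves $Lv=v$
and tends to zero, so it is proportional to $G$. Hence $A'=\sigma\in(0,1)$
and $LA=\sigma^2-1$ there. In particular, \eqref{H3} holds.

Put $\zeta=A-2t+2\log t$, $\lambda=1+t^{-1/2}$ and
$\overline u=\e^{-\lambda\zeta}$. For large $t$ and $\zeta\ge0$, direct
differentiation gives
\[
 t\,\frac{\overline u_t-L\overline u-\overline u}{\overline u}
 =\sqrt t\,(1-\sigma^2)+\frac\zeta{2\sqrt t}-\sigma^2-2\lambda .
\]
Here $\sigma^2+2\lambda\le4$, and the first two terms are nonnegative. If
$\zeta\ge8\sqrt t$, the second term is at least $4$. Otherwise $x\sim2t$,
and the first term tends to $3\sqrt2>4$. So $\overline u$ is a
supersolution in $\{\zeta\ge0\}$ for large $t$.

It equals $1$ on $\zeta=0$. By \eqref{eq:tail}, a multiple of it dominates
$u$ at the starting time. Hence $u\le C\e^{-\zeta}$ for $\zeta\ge0$. Since
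$\zeta=z+\frac12\log t$, we obtain $u\le Ct^{-1/2}$ on $\{z\ge0\}$.
\end{proof}

\section{Further questions}

Our constants depend on the bounds for the resistance. The
strong-resistance expansion of \cite{Wang2} is therefore not a consequence
of Theorem~\ref{thm:barrier}, and its analogue for curved barriers remains
to be found.

Theorems~\ref{thm:position} and~\ref{thm:amplitude} hold up to the
interface, but Theorem~\ref{thm:wave} identifies the nonlinear profile only
along planar sequences. Near $\Sigma$, and where fronts meet after
following different routes, other entire solutions should appear. It would
be interesting to recover them from the local limits of $aG$.

Finally, we have assumed that the linear growth rate is the same throughout
the habitat. With unequal rates, the linearized equation need not determine
even the spreading set. Identifying the cases in which the Green distance
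still locates the front would require a substitute for \eqref{H3}.

\end{document}
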